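# Digital Piecewise Linear Chaotic Maps with Optimal Period: Design and Statistical Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

*Finite precision turns chaotic orbits into cycles that may be short and may have the wrong statistics. Martinez-Gonzalez proposed a four-stage piecewise linear map against this degradation and supported it with NIST tests. We give a design with proved guarantees. It applies to every eventually expanding piecewise linear interval map with rational parameters, including the four-stage map. The design is a deterministic rule on n-bit numbers that runs in polynomial time and gives up only O(log n) bits of accuracy. Its period is at least (1 − 5/n)2ⁿ/H, where H is the maximum of the invariant density. When that density is unique, every seed reaches this cycle, and no other design has an asymptotically longer one.*

*If the rule is keyed with a pseudorandom function, no efficient test can distinguish its trajectories from exact real orbits whose last O(log n) digits are replaced by fair coins. For the four-stage map with the illustrative parameters of the original paper, the cycle covers more than 73% of all states. The results hold for all sufficiently large n, and the period bounds need no computational assumption.*

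## Keywords

*Chaotic maps, Digital degradation, Maximum period, Invariant density, Pseudorandomness*

## 1. Introduction

A chaotic map computed with $n$ bits has only $2^n$ states, and ordinary rounding uses them poorly. Experiments and random-map models suggest periods near $2^{n/2}$ [1, 2]. Ah-Weng and Coveney [3] recently observed severe loss of states and statistical bias for Bernoulli maps of non-integer slope, in some cases even under stochastic rounding.

Switching among several maps is one proposed remedy [4]. Martinez-Gonzalez [5] cycled through four Bernoulli-type stages and reported that a 100 MB sample passed the NIST tests [6] applied to it. Such evidence does not bound the period, and it does not cover other tests or parameters.

We prove a bound on the period and a guarantee against all efficient tests. We also show that the period is optimal, including its leading constant. The map need not preserve Lebesgue measure, have integer slopes, or admit a finite Markov partition.

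## 1.1. Finite-Precision Versions of Chaotic Maps

The closest earlier results fall into five groups.

- **Permutation approximations:** Lax [7] and Alpern [8] approximate volume-preserving maps by permutations, and then by cyclic permutations, of a grid; see also [9]. These arguments use a matching on the whole grid and supply no polynomial-time rule.
- **Long computer orbits:** Góra and Boyarsky [10] showed that orbits filling a fixed fraction of the grid approximate an absolutely continuous invariant measure. The existence of such orbits is a hypothesis there. Our upper bound follows their argument.
- **Special slopes:** Addabbo et al. [11] found maximum-period generators among digitized Rényi maps with selected parameters. Öztürk and Kılıç [12] obtain true orbits of binary shift maps and their conjugates from an auxiliary generator.
- **Exact computation:** Saito and Yamaguchi [13] follow true Bernoulli orbits with growing memory. Okada and Kijima [14] sample the exact symbol sequence of a rational tent map in small expected space, using fresh randomness.
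- **Prescribed cycles:** Naor and Reingold [15] construct pseudorandom permutations with a single cycle. These permutations do not follow a given real map.

To our knowledge, no earlier polynomial-time rule has a proved period of order $2^n$ for this whole class of maps.

We use several known tools: inducing with exponential tails [16], Tunstall codes [17], interval sampling [18], coupling from the past [19], and alternating masks in the manner of Feistel networks [20]. The new step is to write a counter of almost $n$ bits into the orbit itself, in such a way that every state reveals the counter to the key holder. The next section develops this design.

## 2. MAP DEVELOPMENT

### 2.1. The Real Map

In the map of [5], the stage determines the sign of $x$. If remainders take the sign of the divisor, as the quadrants in [5] require, the magnitude evolves by

$$|x'|=\begin{cases}1-g_1\{2|x|\}&\text{first stage}\\ g_2\{-2|x|\}&\text{second stage}\\ g_3\{2|x|\}&\text{third stage}\\ g_4\{-2|x|\}&\text{fourth stage}\end{cases}\tag{1}$$

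Where:

- $\{\cdot\}$ is the fractional part.
- The gains are $g_1=1-\mu_1$, $g_2=1-\mu_2$, $g_3=\mu_3$ and $g_4=\mu_4$, all in $(0,1]$.

Storing $(j-1+|x|)/4$ when stage $j$ comes next turns Equation 1 into a single map of $[0,1)$.

More generally, call $T:[0,1)\to[0,1)$ **admissible** if:

- it has finitely many break points, which are rational and have rational images;
- it is affine with rational coefficients between the break points;
- some iterate has all slopes greater than 1.

Slopes are always taken in absolute value. Equation 1 is admissible when its gains are rational and $16g_1g_2g_3g_4>1$.

A *branch* of $T^k$ is a maximal open interval whose points avoid the break points at times $0,\dots,k-1$. Its slope lies between $c_0\lambda^k$ and $\Lambda^k$, for constants $c_0>0$ and $\Lambda\ge\lambda>1$.

An *acim* is an absolutely continuous invariant probability measure. We use the following classical facts for $T$ and its iterates [21, 22]. The time averages of any density converge in $L^1$ to an invariant density. Invariant densities have bounded variation. Every acim is a mixture of finitely many ergodic ones.

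Fix an admissible $T$ and an ergodic acim $\nu$ with density $h$, and put $H=\operatorname{ess\,sup}h$. The positive constants $c$ and $C$ depend only on $T$ and $\nu$. The symbol $\eta$ denotes a quantity at most $2^{-cn}$. All three may change between occurrences, and $n$ is always sufficiently large.

An **$\varepsilon$-realization** of $T$ is a self-map $\Phi$ of the grid $\{i/2^n:0\le i<2^n\}$ such that, for each grid point $y$, some $x$ satisfies
$$|x-y|\le\varepsilon\qquad\text{and}\qquad|Tx-\Phi(y)|\le\varepsilon.$$
Thus the grid point is the only memory that changes during iteration.

### 2.2. Return Words

Choose $m$ so that $S=T^m$ has slopes at least 8. Let $\delta_0$ be the length of its shortest branch.

**Lemma 1.** *There are a rational open interval $\Delta$, disjoint open intervals $I_a$ covering almost all of $\Delta$, and positive multiples $r(a)$ of $m$, with the following properties. Write $p(a)=|I_a|/|\Delta|$.*

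*(a) $I_a$ lies in a branch of $T^{r(a)}$ and is mapped onto $\Delta$ by that iterate.*

*(b) $\sum_{r(a)>k}p(a)\le C2^{-ck}$.*

*(c) Given a rational $x$ and a bound $k$, one can find the interval $I_a\ni x$ with $r(a)\le k$, or report that none exists, in time polynomial in $k$ and the length of $x$.*

*(d) The measure $\sum_a\sum_{k<r(a)}T^k_*(\mathrm{Leb}|_{I_a})$ is a multiple of $\nu$.*

*Proof.* This is a standard growth argument. Let $\Omega$ be the set where the density of one $S$-ergodic component of $\nu$ is positive. Up to null sets, $\Omega$ is open and $S\Omega\subset\Omega$.

Put $\delta_1=\delta_0/4$. Divide $[0,1]$ into equal intervals of length at most $\delta_1/2$, and call those contained in $\Omega$ test intervals. By ergodicity, the forward images of each test interval cover almost all of $\Omega$. So there are a small rational interval $\Delta\subset\Omega$ and an integer $K\ge1$ such that every test interval has a subinterval mapped onto $\Delta$ by a branch of some $S^j$, $1\le j\le K$.

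Start with the single piece $\Delta$. At each step, cut the current image of every piece at the break points of $S$ and apply $S$. Whenever a resulting interval contains $\Delta$, remove the part that lands on $\Delta$ and declare it an $I_a$. This gives (a). Following only the piece that contains $x$ gives (c).

For the pieces $I$ remaining after $k$ steps, set
$$M_k=\sum_I|I|,\qquad V_k=\sum_I\frac{|I|}{|S^kI|}.$$
A piece with image $J$ has at most $2(2+|J|/\delta_0)$ successors. Hence $V_{k+1}\le V_k/2+M_k/(4\delta_0)$. Since $M_k$ is nonincreasing,
$$V_{k+K}\le V_k/2+M_k/(2\delta_0).$$

Pieces with images shorter than $\delta_1$ have total length at most $\delta_1V_k$. Every other image contains a test interval, so a removal occurs among the descendants of that piece within $K$ steps. The removal takes at least the fraction $\theta=|\Delta|\Lambda^{-mK}$ of the piece. Therefore
$$M_{k+K}\le(1-\theta)M_k+\theta\delta_1V_k.$$
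The quantity $M_k+\theta\delta_0V_k$ thus contracts by the factor $\max(1-\theta/2,3/4)$ every $K$ steps. This proves (b) and the covering claim.

The measure in (d) is finite, invariant and absolutely continuous with respect to $\nu$. Ergodicity makes it a multiple of $\nu$. ∎

A uniform point $\xi\in\Delta$ now produces independent letters with law $p$. For a word $w$, let $I_w$ be the interval of points whose letters begin with $w$. Extend $p$ multiplicatively and $r$ additively. Then $T^{r(w)}$ maps $I_w$ onto $\Delta$ with slope $1/p(w)$.

### 2.3. Blocks

Let $\gamma$ be a constant, fixed in Section 4, and let $L$ be the largest multiple of 4 with $4L\le n-\gamma\log_2n$. Set
$$G=n-4L,\qquad \omega=2^{-4L},\qquad Q=3n,\qquad R=mL.$$
A **bin** is an interval $[i\omega,(i+1)\omega)$. It holds $2^G$ grid points, which differ in their last $G=O(\log n)$ bits.

For an **offset** $o\in\{0,\dots,L/4\}$, read letters until the word $w$ first satisfies $p(w)\le2^{o-L}$. Let $W_o$ be the set of words so obtained, called **blocks**. The overshoot of $w\in W_o$ is
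$$e(w)=\lfloor\log_2(1/p(w))\rfloor+o-L.$$
Call $w$ **good** if $e(w)\le L/4$ and $\overline{I_w}\subset\Delta$. A good block has $r(w)\le R$, because $p(w)\le8^{-r(w)/m}$.

A string $Y\in\{0,1\}^{2L}$ **selects** $w\in W_o$ if the binary fraction $0.Y_{o+1}\cdots Y_{2L}$, rescaled from $[0,1]$ to $\overline\Delta$, lies in $I_w$.

**Lemma 2.** *Let $\xi$ be uniform on $\Delta$, and let $w\in W_o$ be its first block.*

*(a) $\Pr(e(w)\ge j)\le CL2^{-cj}$. Also, $\Pr(w\text{ not good})\le\eta$ and $\mathbb E[r(w);\,w\text{ not good}]\le\eta$.*

*(b) With $\tau(o)=\mathbb E\,r(w)=O(L)$, every measurable set $A$ satisfies*
$$\mathbb E\,\#\{k<r(w):T^k\xi\in A\}=\tau(o)\,\nu(A).\tag{2}$$

*(c) A uniform $Y$ selects each good block $w$ with probability $(1\pm\eta)p(w)$.*

*Proof.* A block has at most $L$ letters. If $e(w)\ge j$, its last letter has $p(a)<2^{-j}$, so $r(a)>j/\log_2\Lambda$. Lemma 1(b) gives the first bound. At most two blocks touch $\partial\Delta$, each with mass at most $2^{-3L/4}$, which gives the second. The third follows from Cauchy–Schwarz and $\mathbb E\,r(w)^2=O(L^2)$.

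For (b), whether the $i$-th letter belongs to $w$ depends only on the earlier letters. Given those letters, its starting point is uniform on $\Delta$. Summing Lemma 1(d) over $i$ gives a multiple of $\nu$, whose total mass is $\tau(o)$.

For (c), the number of available fractions in $I_w$ is within 1 of $p(w)2^{2L-o}$, and this exceeds $2^{3L/4-1}$. ∎

Choose $b=O(\log n)$ with $\sum_o\Pr(e(w)>b)\le1/4$. After a good block $w\in W_o$, the **next offset** is $o^+=e(w)$ if $e(w)>b$, and $o^+=0$ otherwise. Then
$$2^{-b-1}<p(w)\,2^{L+o^+-o}\le1.\tag{3}$$
Large overshoots are deducted from the next block. Small ones are forgotten, at the cost of a polynomial factor.

### 2.4. The Four-Register Schedule

Let $P\ge Q+7$ be a multiple of 4, also fixed in Section 4. Blocks are indexed by $t$ modulo $P2^{4L}$. Write $t=Pu+\rho$ with $0\le\rho<P$. The register $Z_t$ is digit number $t\bmod4$, in base $2^L$, of
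$$(1+2^L+2^{2L}+2^{3L})\,u\bmod2^{4L}.$$
We write it as an $L$-bit string with the leading bit first. Modulo $2^L$,
$$Z_{t+P}-Z_t\in\{1,2\},\qquad Z_{t+4}-Z_t\in\{0,1,2\}.\tag{4}$$

Let $F$ be any function from $(n+1)$-bit strings to $2L$-bit strings; tuples below are encoded injectively as inputs. Define
$$X_t=(Z_t\,\|\,Z_{t+1})\oplus F(0,\,t\bmod P,\,\sigma_{t-1}),\tag{5}$$

Where:

- For odd $t$, $\sigma_t$ consists of bits $L/2+1,\dots,L$ of $Z_t$.
- For even $t$, $\sigma_t$ consists of the same bits of $X_t$.

The definition is not circular: it gives $X_t$ first for even $t$ and then for odd $t$.

The design also contains **pads** $K_{\rho,j}\in\{0,1\}^{2L}$, for $0\le\rho<P$ and $1\le j\le Q$. They are drawn once, independently and uniformly.

Let $w(t,o)$ be the first good block of $W_o$ selected by the strings $X_t\oplus K_{t\bmod P,j}$, $j=1,\dots,Q$. Let $f_t(o)$ be its next offset. If all attempts fail, leave $w(t,o)$ undefined and put $f_t(o)=0$. Finally, set
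$$o_t=f_{t-1}\circ\cdots\circ f_{t-Q}(0),\qquad w_t=w(t,o_t).$$
By Lemma 1(c), both are computable from $t$ in polynomial time, given access to $F$.

Call $t$ **regular** if $w_t$ is defined and $o_{t+1}=f_t(o_t)$. Call $(t,k)$ a **valid pair** if $t,\dots,t+6$ are regular and $0\le k<r(w_t)$. Its **location** is the midpoint of
$$J(t,k)=T^kI_{w_t\cdots w_{t+6}},\qquad |J(t,k)|\le2^{-6\cdot3L/4}=\omega2^{-L/2}.\tag{6}$$

The digital map will visit the valid pairs in order, representing each by a grid point in the bin of its location. For this we must be able to find the pairs in a bin, and no bin may overflow. The next two sections prove these facts.

## 3. DECODING ANALYSIS

In this section, "polynomial" bounds depend only on $T$ and $\nu$. In particular, they do not depend on $P$ or $\gamma$.

**Lemma 3.** *Let $W$ be a rational interval and $A\ge1$. At most $A(k+2)^C$ branches of $T^k$ meet $W$ and have slope at most $A/|W|$. They can be listed in time polynomial in $A$, $k$ and the length of the description of $W$.*

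*Proof.* Dividing $W$ into $\lceil A\rceil$ equal parts reduces the claim to $A=1$.

Form the tree whose nodes at depth $i$ are the nonempty intersections of $W$ with branches of $T^i$. Discard a node if its slope exceeds $c_0^{-1}\lambda^{i-k}/|W|$, since none of its descendants can qualify. The image of a retained node has length at most $c_0^{-1}\lambda^{i-k}$.

A node splits only if its image has a break point in its interior. Suppose that consecutive splits along a path occur at depths $i<i'$. Let $d\ge2$ be a common denominator of the break points and coefficients of $T$. At depth $i'$, one endpoint of the image descends from the cut at depth $i$, so its denominator divides $d^{\,i'-i+1}$. Its distance from the interior break point is therefore at least $d^{-(i'-i+1)}$.

Comparison with the length bound gives $k-i'\le C(i'-i)$, that is,
$$k-i'\le\frac{C}{C+1}(k-i).$$
Each path thus has $O(\log(k+2))$ splits, each into boundedly many children. The pruned tree has polynomial size and can be explored in exact arithmetic. ∎

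**Lemma 4.** *There is a polynomial $D=D(n)\ge R$ with the following property. For every $F$, all pads, every bin $B$ and every residue $\rho$, at most $D$ valid pairs with $t\equiv\rho\pmod P$ are located in $B$. They can be listed in polynomial time.*

*Proof.* We reconstruct such a pair by a bounded number of guesses, each from a list of polynomial size. Every resulting candidate can then be checked directly.

First guess $k$. For $t\le s\le t+6$, guess $o_s$, $r(w_s)$ and the number of the successful attempt. Also guess the differences $Z_{s+4}-Z_s$ for $t-3\le s\le t+1$.

Number the bits of the *plain string* $Z_tZ_{t+1}\cdots$ from 1, and put
$$\alpha_s=(s-t)L+o_s.$$
Block $s$ owns the positions $(\alpha_s,\alpha_{s+1}]$. These include the second half of $Z_s$. At a position $i$ owned by block $s$, define the *masked string* to have bit number $i-(s-t)L$ of $X_s$.

We use two observations.

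(i) If $\sigma_{s-1}$ and the masked string on $(\alpha_s,\beta]$ are known, then the plain string on $(\alpha_s,\beta]$ is known. Indeed, Equation 5 unmasks block $s$. This reveals $\sigma_s$ before block $s+1$ begins, and the process continues.

(ii) Let $j\le\alpha_{s+1}-\alpha_s$. A point of $I_{w_s}$ known to within $\mathrm{poly}(n)2^{-j}$ determines the first $j$ masked bits of block $s$, up to polynomially many choices. Conversely, those bits confine $I_{w_s}$ to a known interval of length $O(2^{-j})$. Both claims hold because the selecting fraction lies in $I_{w_s}$, the pad is known, and $p(w_s)\le2^{-j}$ by Equation 3.

Let $x\in B$ be the location. Let $\xi_t\in I_{w_t\cdots w_{t+6}}$ satisfy $T^k\xi_t=x$, and put $\xi_{s+1}=T^{r(w_s)}\xi_s$.

The slope from $\xi_t$ to $x$ lies between $c_0$ and $1/(c_0p(w_t))$. By Equation 3, it equals $2^{v-\alpha_t}$ up to a polynomial factor, for some integer $v\in[\alpha_t,\alpha_{t+1}]$. Guess $v$. For $t<s\le t+6$, the slope from $x$ to $\xi_s$ is then $2^{\alpha_s-v}$, again up to a polynomial factor.

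*Step 1: read the later blocks.* Take $s>t$ with $\alpha_s<4L+v$; this forces $s\le t+5$. The slope from $x$ to $\xi_s$ is at most $\mathrm{poly}(n)/|B|$, so Lemma 3 lets us guess the branch. That locates $\xi_s$ to within $\mathrm{poly}(n)2^{\alpha_s-4L-v}$. By (ii), we obtain the masked string on $(\alpha_{t+1},4L+v]$.

*Step 2: find the masks.* Let $s_0$ be the even member of $\{t+1,t+2\}$. Then $\sigma_{s_0}$ is part of the masked string already found. By (i), we know the plain string on $(\alpha_{s_0+1},4L+v]$.

If $t$ is even, this includes the second half of $Z_{t+3}$. Subtracting the guessed difference gives $\sigma_{t-1}$.

If $t$ is odd, it includes the second halves of $Z_{t+2}$ and $Z_{t+3}$. Subtraction gives those of $Z_{t-2}$ and $Z_{t-1}$. The former is $\sigma_{t-2}$, so Equation 5 gives $\sigma_{t-1}$.

*Step 3: recover the part already passed.* We know the plain string on $(4L,4L+v]$. By Equation 4, subtraction changes any prefix of a register by at most 2, modulo its range. So the plain string on $(0,v]$ is known up to boundedly many choices. With $\sigma_{t-1}$, this gives the masked string on $(\alpha_t,v]$.

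By (ii), $\xi_t$ lies in a known interval of length $O(2^{\alpha_t-v})$. Lemma 3 now lets us guess the branch of $T^k$ from $\xi_t$ to $x$. Pulling $B$ back along it locates $\xi_t$ to within $\omega/c_0$. By (ii) again, we obtain all masked bits of block $t$.

*Step 4: recover the counter.* Observation (i) now gives the plain string on $(\alpha_t,4L+v]$. Together with Step 3, this yields $Z_t,\dots,Z_{t+3}$, and the guessed differences yield $Z_{t-3},Z_{t-2},Z_{t-1}$. Four of these seven registers are the digits of an odd multiple of $u$ modulo $2^{4L}$, as defined in Section 2.4. They determine $u$, and $t=Pu+\rho$. ∎

Lemma 4 also limits how much any one residue class can add to a bin. We next use this to control the total load.

## 4. OCCUPANCY ANALYSIS

Fix $F$. For any $P$ consecutive indices $t$, the strings $X_t\oplus K_{t\bmod P,j}$ are independent and uniform. Hence the law of $o_t$ does not depend on $t$, $F$ or $P$. Put $\tau=\mathbb E\,\tau(o_t)$, so that $1\le\tau=O(n)$.

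Let $P$ be the largest multiple of 4 with
$$P\tau H(1+2/n)\le2^G.\tag{7}$$
Since $2^G\ge n^\gamma$, we can fix $\gamma$ so large that
$$P\ge2n^3(Q+7)^2D^2.\tag{8}$$
The integer $P$ has $O(\log n)$ bits and is stored as a design constant. The pads have polynomial total length.

Let $N_B$ count the valid pairs located in $B$. Let $N=\sum_tr(w_t)$, where undefined terms count as zero.

**Lemma 5.** *For every $F$, with probability at least $1-2^{-n}$ over the pads, all indices are regular and*
$$N_B\le P\tau\left(\frac{\nu(B)}\omega+\frac2n\right)\ \text{ for every bin }B,\qquad N\ge\left(1-\frac2n\right)\frac{P\tau}{\omega}.\tag{9}$$

*Proof.* By Lemma 2 and the choice of $b$, the function $f_s$ vanishes identically with probability at least $1/2$. If this happens for some $s\in[t+1-Q,t]$, then $o_{t+1}=f_t(o_t)$. Given $o_t$, all $Q$ attempts fail with probability at most $2^{-Q}$. There are at most $2^n$ indices, so all are regular except with probability $2^{1-2n}$.

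Next condition on $o_t=o$. Consider seven good blocks $v_0,\dots,v_6$ whose offsets follow the next-offset rule from $o$. By Lemma 2(c) and independence, they are chosen at $t,\dots,t+6$ with probability at most $(1+\eta)\prod_ip(v_i)$. The corresponding intervals $I_{v_0\cdots v_6}$ are disjoint.

Let $B^+$ be $B$ enlarged by $\omega2^{-L/2}$ on each side. A location in $B$ forces $J(t,k)\subset B^+$. Equation 2 therefore bounds the expected contribution of index $t$ by $(1+\eta)\tau(o)\nu(B^+)$. Summing over the $P/\omega$ indices gives
$$\mathbb E N_B\le P\tau\bigl(\nu(B)/\omega+\eta\bigr).$$
Parts (a) and (c) of Lemma 2 also give $\mathbb E[\omega N]\ge(1-\eta)P\tau$.

We apply the bounded differences inequality [23]. If a function of $P$ independent variables changes by at most $d$ when one variable changes, then each one-sided deviation of size $z$ from its mean has probability at most $\exp(-2z^2/(Pd^2))$.

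Take as variables the groups $(K_{\rho,j})_j$. One group affects at most $Q+7$ residue classes of $t$. Each class contributes between 0 and $D$ to $N_B$, by Lemma 4, and between 0 and $R\le D$ to $\omega N$. So $d=(Q+7)D$ is allowed. By Equation 8, a deviation of $P/n$ has probability at most $2^{-3n}$. A union bound over the bins completes the proof. ∎

Call the pads **successful** when the conclusions of Lemma 5 hold. Equations 7 and 9 then give $N_B\le2^G$ for every bin, so every valid pair can have its own grid point.

## 5. RESULTS

### 5.1. Period

**Theorem 1.** *Let $T$ be admissible and let $\nu$ be an ergodic acim. For all large $n$ and every $F$, with probability at least $1-2^{-n}$ over the pads, there is an $n^C2^{-n}$-realization $\Phi$ with the following properties.*

*(a) Given $P$, the pads and access to $F$, the map $\Phi$ is computable in time polynomial in $n$.*

*(b) $\Phi$ has a cycle $\Gamma$ with*
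$$|\Gamma|\ge\left(1-\frac5n\right)\frac{2^n}{H}.$$
*Membership in $\Gamma$ is decidable in polynomial time.*

*(c) The cycle stays within $n^C2^{-n}$ of an exact orbit of $T$ at all times. Its histogram over the bins is within total variation distance $5/n$ of that of $\nu$.*

*(d) If $\nu$ is the only acim, every grid point reaches $\Gamma$ in $O(n)$ steps.*

*Proof.* Take successful pads. In each bin $B$, rank the valid pairs lexicographically. Assign the pair of rank $i$ to the grid point of $B$ whose last $G$ bits equal
$$i+F(1,B)\bmod2^G.$$
This assignment is injective. Let $\Gamma$ be its image. Let $\Phi$ send $(t,k)$ to $(t,k+1)$, or to $(t+1,0)$ at the end of a block. Then $\Gamma$ is a single cycle of length $N$.

Applying Lemma 4 to all $P$ residues lists any bin in polynomial time. This decides membership in $\Gamma$ and computes $\Phi$ there. The maximality of $P$ in Equation 7, together with Equations 8 and 9, gives the length bound.

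Good blocks satisfy $\overline{I_w}\subset\Delta$. The nested intervals $I_{w_t\cdots w_{t+j}}$ therefore have a single common point $\xi_t$, and $T^{r(w_t)}\xi_t=\xi_{t+1}$. The grid point of $(t,k)$ is within $2\omega\le n^C2^{-n}$ of $T^k\xi_t$. Moreover, Equation 9 gives
$$\sum_B\left(\frac{N_B}N-\nu(B)\right)^+\le\frac{1+2/n}{1-2/n}-1\le\frac5n.$$
This proves (c).

If the acim is not unique, define $\Phi$ outside $\Gamma$ by rounding $T$ down. Otherwise, we claim that every bin has an image containing $\Delta$ within $O(n)$ steps.

The $S$-image of an interval shorter than $\delta_0$ contains an interval at least four times as long. So within $O(n)$ steps the image of a bin contains one of finitely many fixed intervals. For each of these, the time averages of its uniform density converge to $h$. Some image of it thus contains a subinterval of $\Delta$, and hence some $I_w$. A later image contains $\Delta$, which proves the claim.

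Let $z_*\in\Delta$ be the location of $(0,0)$, and let $d(B)=O(n)$ be the least $k\ge1$ with $z_*\in T^kB$. The set $T^kB$ is a union of $O(k)$ rational intervals and points. We can therefore compute $d(B)$, and a point $x\in B$ with $T^{d(B)}x=z_*$, in polynomial time.

Send each $y\in B\setminus\Gamma$ to the grid point of $(0,0)$ if $d(B)=1$, and otherwise to the first grid point in the bin of $Tx$. This respects the error bound, and $d$ decreases until $\Gamma$ is reached. ∎

The next result shows that the constant $1/H$ cannot be improved, even with unlimited computation and much larger errors.

**Theorem 2.** *Suppose that $\nu$ is the only acim. If $\Gamma_n$ is a cycle of an $\varepsilon_n$-realization and $\varepsilon_n\to0$, then $\limsup|\Gamma_n|/2^n\le1/H$.*

*Proof.* Pass to a subsequence on which $|\Gamma_n|/2^n\to\kappa>0$ and the uniform measures on $\Gamma_n$ converge weakly to $\pi$. Then $\pi\le\mathrm{Leb}/\kappa$.

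For $y\in\Gamma_n$, let $x(y)$ be a point as in the definition of a realization. The empirical measures of these points also converge to $\pi$. Since $\Phi$ permutes $\Gamma_n$, the averages of $\varphi(y)$ and $\varphi(Tx(y))$ differ by $o(1)$ for every continuous $\varphi$ on $[0,1]$. The function $\varphi\circ T$ is continuous $\pi$-almost everywhere, so $\pi$ is invariant. Hence $\pi=\nu$ and $H\le1/\kappa$. ∎

### 5.2. Statistical Tests

Now draw $F$ from a keyed family. Let $\mathrm{Adv}(s)$ be the largest advantage of an oracle circuit of size $s$ in distinguishing this family from a uniformly random function. Efficient families with negligible advantage at every polynomial size exist if one-way functions secure against circuits exist [24, 25].

We compare two sequences of $q$ states.

- **Digital:** draw the key and the pads, choose $y_0$ uniformly on $\Gamma$, and output $y_0,\Phi(y_0),\dots,\Phi^{q-1}(y_0)$. For unsuccessful pads the output is arbitrary.
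- **Exact:** draw a real $x$ from $\nu$. For each $i<q$, output the first $4L$ binary digits of $T^ix$, followed by $G$ fresh fair bits.

By Theorem 1(b), the seed $y_0$ can be found by testing $O(1)$ random grid points on average.

**Theorem 3.** *Every test of circuit size $s$ distinguishes the digital sequence from the exact sequence with advantage at most*
$$\mathrm{Adv}(s+qn^C)+q^22^{-cn}.$$

*Proof.* We may assume $q\le2^{L/8}$, since otherwise the bound is trivial for small $c$.

Sample the seed by $nR$ independent trials. Each trial draws a uniform index $t$ and a uniform $k<R$, and accepts if $k<r(w_t)$. For successful pads, the first accepted pair is uniform on $\Gamma$, and all trials fail with probability at most $e^{-n}$. The whole experiment is then an oracle circuit of size $s+qn^C$. At the cost of the first term, we may take $F$ uniformly random.

*The masks are independent.* The bins in the output are determined by the pads, the trials, and the strings $X_i$ with $t-Q-1\le i\le t+q+7$, for the trial indices $t$. There are at most $qn^C$ such $i$.

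For even $i$, the input to $F$ in Equation 5 contains $i\bmod P$ and the second half of $Z_{i-1}$. Within one trial these inputs are distinct, by Equation 4. Two inputs from different trials agree with probability at most $2^{-L/2}$.

If no such collision occurs, the even-indexed $X_i$ are independent and uniform. So are the $\sigma_i$ that they supply, and any two of the odd-indexed inputs that use them agree with probability at most $2^{-L/2}$. Inputs of different parity never agree, because $P$ is even. Up to total variation $q^2\eta$, all the $X_i$ with $t-Q\le i\le t+q+7$ are therefore independent and uniform, given the trials and the pads.

*The orbit has the correct law.* Condition on each trial's offset $o_t$, which depends only on earlier strings. Except with probability $2^{-n}$, later offsets follow the next-offset rule. By Lemma 2, we can couple the next $q+7$ blocks with those of a uniform $\xi\in\Delta$, with error $\eta$ per block.

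By Equation 2, the law of $x=T^k\xi$ given acceptance is within $\eta$ of $\nu$, whatever the offset. The only error comes from blocks with $r(w)>R$, which Lemma 2(a) controls. Under the coupling, $T^ix$ lies in the interval $J$ of the $i$-th output pair. By Equation 6, it lies in that pair's bin unless it is within $\omega2^{-L/2}$ of a bin boundary. Under $\nu$, this has probability at most $2H2^{-L/2}$ for each $i$.

*Bins do not repeat.* Let $\Sigma_j$ be the sum of the reciprocal slopes over the branches of $S^j$. Counting cuts as in Lemma 1 gives
$$\Sigma_{j+1}\le\Sigma_j/4+1/(8\delta_0).$$
The corresponding sums for $T^d$ are thus bounded uniformly in $d$.

On a branch of slope $\beta\ge2$, the set where $|T^dx-x|\le\omega$ has length at most $4\omega/\beta$. Only finitely many branches, over all $d\ge1$, have smaller slope, and none of them is the identity. Hence
$$\nu\{x:|T^dx-x|\le\omega\}\le C\omega\qquad(d\ge1).$$
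The $q$ bins are therefore distinct except with probability $Cq^2\omega$.

Finally, the values $F(1,B)$ are independent of the bins visited and of all ranks. On distinct bins they make the last $G$ bits independent and uniform. Adding the errors proves the bound. ∎

In particular, the last bit of each state forms a pseudorandom bit stream. Every efficient test, including each NIST test, rejects it with the same probability as it rejects fair coins, up to the bound of Theorem 3. The leading digits reproduce the statistics of the real map, including any bias that map has.

### 5.3. The Four-Stage Map

**Corollary.** *Theorems 1 and 3 apply to Equation 1 for all rational gains with $16g_1g_2g_3g_4>1$. If every gain is at least $0.9$, the acim is unique, so the period is asymptotically optimal and every seed reaches the cycle. For the values $\mu_1=\mu_2=0.01$ and $\mu_3=\mu_4=0.99$ illustrated in [5],*
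$$0.73<1/H\le0.99.$$

*Proof.* Work with $|x|\in[0,1]$ at each stage, and let all gains be at least $0.9$. The set where an invariant density is positive is forward invariant and contains an interval $J$.

If $J$ avoids $1/2$, its image has length at least $1.8|J|$. Otherwise its longer part has an image $J'$ of length at least $0.9|J|$, with an endpoint within $0.1$ of 0 or 1. If $J'$ avoids $1/2$, the next image has length at least $1.62|J|$.

Growth cannot continue forever, so eventually such a $J'$ contains $1/2$. One side of it then has length at least $0.4$, and an image of length at least $0.72$. A stage multiplies the measure of any set by at least $0.9$. The positivity set thus fills at least $0.72\cdot0.9^3>1/2$ of every stage. Distinct ergodic acims are mutually singular, so there is only one.

Now let all gains be $0.99$. Each normalized stage density is carried by an interval of length $0.99$, so $H\ge1/0.99$.

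Let $V$ be the largest variation of a stage density on $(0,1)$. A stage divides the existing variation by at least $1.98$ and adds one jump of size at most $H$. Thus $V\le V/1.98+H$, which gives $V<2.03H$.

If a branch image omits total length $\ell<1/2$, each image at the next stage omits at most $0.01+1.98\ell$. Starting from 0, four stages give the bounds $0.01$, $0.0298$, $0.0691$ and $0.147$. So every four-stage branch has length at least $0.853/1.98^4$.

The density at a point is $1.98^{-4}$ times the sum of its values at the four-stage preimages, of which each branch holds at most one. Bound each value by the mean plus the variation on that branch. This gives
$$H\le\frac1{0.853}+\frac{2.03H}{1.98^4},$$
so $H<1.36$ and $1/H>0.73$. ∎

Table 1 compares these guarantees with the earlier ones.

Table 1: Comparison of finite-precision designs

| Design | Maps covered | Period | Statistical support | Efficient rule |
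| --- | --- | --- | --- | --- |
| Four-stage map [5] | Equation 1 | No bound | NIST sample | Yes |
| Lax–Alpern [7, 8] | Volume-preserving | Whole grid | Uniform over a period | None given |
| Digitized Rényi [11] | Selected parameters | Maximal | Empirical tests | Yes |
| Tent codes [14] | Rational tent maps | Randomized, no cycle | Exact symbol law | Yes |
| This work | All admissible maps | At least $(1-5/n)2^n/H$ | All efficient tests, given a pseudorandom function | Polynomial time |

## 6. CONCLUSIONS

For an admissible map with a unique invariant density, the largest fraction of the grid that an accurate digital version can place on one cycle is asymptotically $1/H$. A polynomial-time rule attains this fraction, attracts every seed, and loses only $O(\log n)$ bits of accuracy. With a pseudorandom function, the same rule reproduces the real dynamics as far as any efficient observer can tell. This covers the four-stage map at its non-integer slopes.

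The results are asymptotic. The polynomial exponents are large, and we make no claim of practical speed or of a guarantee at 32 or 64 bits. It remains open here whether a bounded number of sacrificed bits is enough, and whether the construction extends to nonlinear expanding maps.
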